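\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\def\botimes{\mathbin{\bar{\otimes}}}

\begin{document}
\title[Fullness of continuous crossed products]{A characterization of fullness of crossed products by locally compact amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a crossed product factor $N=M\rtimes G$ by a locally compact amenable group is full if and only if $M'\cap N^\omega=M'\cap N$. We also give a necessary and sufficient condition on the action itself, for arbitrary actions of abelian groups on factors and for outer actions of amenable Lie groups or almost connected groups on full factors. The case of modular actions is the known characterization of fullness of continuous cores by the $\tau$-invariant. In general the answer is not determined by the topology that $\Out(M)$ induces on $G$, even when $G=\mathbb{R}$.
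\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

Let $\alpha$ be a continuous action of a second countable locally compact group $G$ on a von Neumann algebra $M$ with separable predual. Let $N:=M\rtimes_\alpha G$, with canonical unitaries $u_g$. We ask when $N$ is a full factor.

Tomatsu and Ueda \cite{TU} answered this for the modular action on a type III$_1$ free product factor: the continuous core is full exactly when Connes's $\tau$-invariant is the usual topology on $\mathbb{R}$. Marrakchi \cite{Ma1} extended their theorem to all full type III$_1$ factors. Following Jones \cite{Jo}, he then settled the question for discrete amenable groups acting on factors \cite{Ma2}. Compact groups acting on full factors were treated in \cite{To,BMO}. The most general result we know of is due to Marrakchi and Vaes \cite{MV}: for any $G$, if $M$ is a full factor, $\alpha$ is outer and the image of $G$ in $\Out(M)$ is closed, then $N$ is full. In view of \cite{TU,Ma1,Ma2}, one might expect closedness to be necessary when $G$ is amenable. It is not, and the purpose of this note is to give conditions that are both necessary and sufficient.

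We call a sequence $(v_n,g_n)$ in $\mathcal{U}(M)\times G$ a \emph{null sequence} if $\Ad v_n\circ\alpha_{g_n}\to\Id$ in $\Aut(M)$. We call it \emph{equicontinuous} if
\[
v_n\alpha_{h_n}(v_n^*)\longrightarrow1\ \text{strongly}\qquad\text{whenever } h_n\to e \text{ in } G.
\]
The group $\mathcal{U}(M)$ carries the strong topology, $\omega$ is a free ultrafilter on $\mathbb{N}$, and $N^\omega$ is the Ocneanu ultrapower. We say that $G$ is \emph{compact-by-Lie} if it has a compact normal subgroup whose quotient is a Lie group, not necessarily connected. The identity component of $G$ is denoted by $G^0$.

\begin{theorem}\label{T1}
Assume that $N$ is a factor, and consider the following conditions{\rm:}
\begin{itemize}
\item[(1)] $N$ is full.
\item[(2)] $M'\cap N^\omega=M'\cap N$.
\item[(3)] Every equicontinuous null sequence has a subsequence converging in $\mathcal{U}(M)\times G$.
\end{itemize}
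If $G$ is amenable, then {\rm(1)} and {\rm(2)} are equivalent. Conditions {\rm(1)} and {\rm(3)} are equivalent in each of the following cases{\rm:}
\begin{itemize}
\item[(a)] $M$ is any factor and $G$ is amenable with open center. This includes all abelian groups and all discrete amenable groups.
\item[(b)] $M$ is a full factor, $\alpha$ is outer, $G$ is compact-by-Lie and $G/G^0$ is amenable. This includes all amenable Lie groups and all almost connected groups, amenable or not.
\end{itemize}
\end{theorem}

The earlier characterizations are particular cases of (a). If $G$ is discrete, every null sequence is equicontinuous. Then (3) says that $M$ is full and that $G\to\Out(M)$ has finite kernel and discrete image, which is the criterion of \cite{Ma2}. If $\alpha=\sigma^\varphi$ is the modular action of a faithful normal state on a type III$_1$ factor, then $v_n\sigma_t^\varphi(v_n^*)=[D(\varphi\circ\Ad v_n^*):D\varphi]_t$. For a null sequence we have $\varphi\circ\Ad v_n^*\to\varphi$ in norm, so these cocycles tend to $1$ uniformly on compact sets. Again every null sequence is equicontinuous, and (3) says that $M$ is full and $\tau(M)$ is the usual topology. This is the theorem of \cite{TU,Ma1}.

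In case (b), the hypothesis of \cite{MV} says that no null sequence has $g_n\to\infty$, whereas (3) says this only of the equicontinuous ones. Here are two situations in which the difference disappears. The `if' parts are due to \cite{MV}, and (i) extends \cite[Corollary 2]{TU}, which is the case $\pi=U$.

\begin{corollary}\label{C2}
Let $G$ be compact-by-Lie with $G/G^0$ amenable.
\begin{itemize}
\item[(i)] Let $\Gamma(\mathcal{H}_\mathbb{R},U_t)''$ be a free Araki--Woods factor, $\dim\mathcal{H}_\mathbb{R}\geq2$, and let $\pi$ be a faithful orthogonal representation of $G$ on $\mathcal{H}_\mathbb{R}$ commuting with $U$. Then the crossed product by the associated free Bogoljubov action is full if and only if $\pi(G)$ is closed in $\mathcal{O}(\mathcal{H}_\mathbb{R})$.
\item[(ii)] Let $G$ be a Lie group with perfect Lie algebra, acting outerly on a full factor $M$. Then $M\rtimes G$ is full if and only if the image of $G$ in $\Out(M)$ is closed.
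\end{itemize}
\end{corollary}

The next theorem is proved in the appendix. Its first part shows that equicontinuity cannot be dropped from (3). Its second part shows that (1) $\Leftrightarrow$ (3) does not extend to all amenable groups.

\begin{theorem}\label{T3}
{\rm(i)} There are two outer flows $\alpha^0,\alpha^1$ on a full II$_1$ factor $M$, with non-closed images in $\Out(M)$ that induce the same topology on $\mathbb{R}$, such that $M\rtimes_{\alpha^1}\mathbb{R}$ is full and $M\rtimes_{\alpha^0}\mathbb{R}$ is not.

{\rm(ii)} Let $S$ be an infinite set of primes. The metabelian group $\big(\bigoplus_{p\in S}\mathbb{F}_p\big)\rtimes\prod_{p\in S}\mathbb{F}_p^\times$ has an outer action on a full II$_1$ factor for which {\rm(3)} fails, while the crossed product is full if and only if $\sum_{p\in S}1/p<\infty$.
\end{theorem}

The proof of (1) $\Rightarrow$ (2) adapts the bimodule strategy of Bannon, Marrakchi and Ozawa \cite{BMO}. Their theorem concerns co-amenable inclusions with a faithful normal conditional expectation, which $M\subseteq N$ generally lacks. For (3) $\Rightarrow$ (1) we smooth a central sequence of $N$ and extract a null sequence from its Fourier coefficients. Equicontinuous sequences are a standard tool for continuous actions, see \cite{To}, and we refer to \cite{AH} for ultrapowers. Throughout, $E\colon N^\omega\to N$ is the canonical conditional expectation, $\Delta$ is the modular function of $G$, and an automorphism of $M$ also denotes its canonical implementation on $L^2(M)$.

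\section{Preliminary Facts}

Recall from \cite{Co1} that a factor is full if and only if $\Ad v_n\to\Id$ implies $v_n-\chi_n\to0$ $*$-strongly for some $\chi_n\in\mathbb{T}$. We use four further known results.
\begin{itemize}
\item[(F1)] If $N$ is a full factor, then $C^*(N,JNJ)$ contains the compact operators on $L^2(N)$. See \cite[Theorem 2.1]{Co2} and \cite[Theorem A]{Ma3}.
\item[(F2)] Let $\mathcal{K}$ be an $N$-$N$-bimodule. If there is a conditional expectation, not necessarily normal, from the commutant of the right action onto $N$, then $L^2(N)\prec\mathcal{K}\otimes_N\overline{\mathcal{K}}$. See \cite[Corollary A.2]{BMO} and \cite[Proposition 2.3]{IM}. Weak containment $\prec$ passes to relative tensor products \cite[Lemma 1.7]{AD}.
\item[(F3)] If $M$ is a full factor, there are a normal state $\varphi$ with vector $\xi_0\in L^2(M)_+$, a finite set $\mathfrak{F}_0\subset L^2(M)_+$ and $\kappa>0$ such that
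\[
\Vert(x-\varphi(x))\xi_0\Vert\leq\kappa\sum_{\zeta\in\mathfrak{F}_0}\Vert x\zeta-\zeta x\Vert\qquad(x\in M).
\]
See \cite[Theorem 4.4]{Ma1}, as stated in \cite[Theorem 4.1]{Ma2}. The state need not be faithful.
\item[(F4)] If $M$ is a full factor and $\alpha$ is outer, then $N$ is a factor, and the operators on $L^2(N)$ commuting with both the left and the right action of $M$ are the multiplications by $L^\infty(G)$. This is \cite[Theorem A(1)]{MV} together with the claim established in its proof.
\end{itemize}

\begin{lemma}\label{L4}
Assume that $N$ is a full factor. Let $H$ be a closed normal subgroup with $G/H$ amenable, let $M_0:=(M\cup\{u_h\}_{h\in H})''$, and let $\beta\in\Aut(M_0)$. Then there is no countable family $(x_i)$ in $N^\omega$ with
\[
E(x_i)=0,\qquad\sum_iE(x_ix_i^*)=1,\qquad bx_i=x_i\beta(b)\quad(b\in M_0).
\]
\end{lemma}
\begin{proof}
Suppose that there is one. Put $\mathcal{K}:=L^2(N^\omega)\ominus L^2(N)$, and let $\mathcal{B}$ be the commutant of the right $N$-action on $\mathcal{K}$. The maps $V_i\colon L^2(N)\to\mathcal{K}$, $\xi\mapsto\xi x_i$, are left $N$-modular. They satisfy $\sum_iV_i^*V_i=1$ and $V_i(\xi b)=(V_i\xi)\beta(b)$ for $b\in M_0$. Hence $T\mapsto\sum_iV_i^*TV_i$ is a unital completely positive map $\mathcal{B}\to JM_0'J$ that is the identity on $N$. Averaging the action $\Ad u_g$ of $G/H$ on $M_0'$ with an invariant mean gives a conditional expectation $M_0'\to N'$, hence one $JM_0'J\to N$. Composing, we get a conditional expectation $\mathcal{B}\to N$.

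By \cite[\S3]{AH}, $L^2(N^\omega)$ is an $N$-$N$-subbimodule of the Hilbert space ultrapower of $L^2(N)$, in which $L^2(N)$ consists of the constant sequences. So $\mathcal{K}$ and $\overline{\mathcal{K}}$ are weakly contained in $L^2(N)$, and (F2) gives
\[
L^2(N)\prec\mathcal{K}\otimes_N\overline{\mathcal{K}}\prec\mathcal{K}.
\]
Thus the ultrapower representation of $C^*(N,JNJ)$ is faithful on $\mathcal{K}$. But the vectors of $\mathcal{K}$ are represented by sequences tending weakly to $0$ along $\omega$, so compact operators vanish on $\mathcal{K}$. This contradicts (F1).
\end{proof}

The next lemma is a well-known device going back to \cite{Co2,CS}; compare \cite[Proposition 3.1]{Ma1}. Let $\ell\colon[0,\infty)\to\mathbb{R}$ be $1$-Lipschitz with $\ell(0)=0$. For $a\in M$ with polar decomposition $a=s|a|$, put $\ell[a]:=s\,\ell(|a|)$.

\begin{lemma}\label{L5}
{\rm(i)} If $X,Y\in M$ are self-adjoint, $\zeta\in L^2(M)$, and $\Phi\colon\mathbb{R}\to\mathbb{C}$ is Lipschitz, then $\Vert\Phi(X)\zeta-\zeta\Phi(Y)\Vert\leq\mathrm{Lip}(\Phi)\Vert X\zeta-\zeta Y\Vert$.

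{\rm(ii)} Let $\zeta,\zeta'\in L^2(M)_+$ and $\rho(a,a'):=\Vert a\zeta-\zeta'a'\Vert^2+\Vert a'\zeta-\zeta'a\Vert^2$. Then $\rho(\ell[a],\ell[a'])\leq\rho(a,a')$ and
\[
\big\Vert|a|\zeta-\zeta|a'|\big\Vert^2+\big\Vert|a^*|\zeta'-\zeta'|a'^*|\big\Vert^2\leq\rho(a,a').
\]
\end{lemma}
\begin{proof}
Left multiplication by $X$ and right multiplication by $Y$ are commuting self-adjoint operators, so (i) follows from the spectral theorem. For (ii), apply (i) in $M_2(M)$ to $\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&a'^*\\a'&0\end{smallmatrix}\right)$ and the vector $\mathrm{diag}(\zeta,\zeta')$. Take for $\Phi$ first the odd extension of $\ell$, and then the absolute value.
\end{proof}

\begin{lemma}\label{L6}
Let $M$ be a factor, $\xi_0\in L^2(M)_+$ a unit vector, and $\mathfrak{D}\ni\xi_0$ a countable dense subset of $L^2(M)_+$. Let $\theta_n\in\Aut(M)$, $r_n>0$ and $a_n\in M$ satisfy
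\[
\Vert a_n\theta_n(\xi_0)\Vert=1,\qquad a_n\theta_n(\zeta)-r_n\zeta a_n\longrightarrow0\quad(\zeta\in\mathfrak{D}).
\]
Put $y_n:=\theta_n^{-1}(|a_n|)$ and $b_n:=\ell[a_n]$, where $\ell(t)=\min(t,1)$.
\begin{itemize}
\item[(i)] If $r_n\to1$ and $(y_n-1)\xi_0\to0$, then there are $v_n\in\mathcal{U}(M)$ such that $\Ad v_n\circ\theta_n\to\Id$, $a_n\theta_n(\xi_0)-\xi_0v_n\to0$, and $\zeta(v_n-b_n)\to0$ for all $\zeta\in L^2(M)$.
\item[(ii)] If $M$ is full, $\xi_0$ is as in {\rm(F3)} and $\mathfrak{F}_0\subset\mathfrak{D}$, then the hypotheses of {\rm(i)} hold automatically.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{L5} and density, the contractions $b_n$ satisfy $b_n\theta_n(\zeta)-\zeta b_n\to0$ for all $\zeta\in L^2(M)$. Applying $J$ gives $b_n^*\zeta-\theta_n(\zeta)b_n^*\to0$. Hence $\theta_n^{-1}(b_n^*b_n)$ asymptotically commutes with every vector, and its weak limit points are scalars. Since $\Vert(a_n-b_n)\theta_n(\xi_0)\Vert\leq\Vert(y_n-1)\xi_0\Vert\to0$, these scalars equal $1$. So $\theta_n^{-1}(b_n^*b_n)\to1$ strongly. Then $\Vert\zeta b_n\Vert\to\Vert\zeta\Vert$ for all $\zeta$, so also $b_nb_n^*\to1$ strongly. The polar part $s_n$ of $b_n$ therefore satisfies $\zeta(s_n-b_n)\to0$, $(s_n-b_n)\theta_n(\zeta)\to0$, $s_ns_n^*\to1$ and $\theta_n^{-1}(s_n^*s_n)\to1$.

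If $s_ns_n^*$ is finite, extend $s_n$ to a unitary $v_n$. Otherwise choose an infinite projection $p_n\leq s_ns_n^*$ with $\psi(p_n)+\psi(\theta_n^{-1}(s_n^*p_ns_n))<1/n$, where $\psi$ is a fixed faithful normal state. Both supports of $(1-p_n)s_n$ have infinite complements, so it extends to a unitary $v_n$. In both cases $\zeta(v_n-b_n)\to0$ and $(v_n-b_n)\theta_n(\zeta)\to0$ for all $\zeta$. Thus $v_n\theta_n(\zeta)-\zeta v_n\to0$, and the assertions follow.

(ii) Put $y_n':=r_n|a_n^*|$. By Lemma \ref{L5}(ii), both $y_n$ and $y_n'$ asymptotically commute with each $\zeta\in\mathfrak{D}$. Also $\Vert y_n\xi_0\Vert=1$ and $\Vert y_n'\xi_0\Vert=r_n\Vert\xi_0a_n\Vert\to1$. So (F3) gives $(y_n-1)\xi_0\to0$ and $(y_n'-1)\xi_0\to0$. Let $\ell_n(t):=(t-\min(1,r_n^{-1}))_+$. Then
\[
\Vert\ell_n[a_n]\theta_n(\xi_0)\Vert=\ell_n(1)+o(1),\qquad r_n\Vert\xi_0\ell_n[a_n]\Vert=r_n\ell_n(r_n^{-1})+o(1).
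\]
The left-hand sides differ by $o(1)$, by Lemma \ref{L5}(ii). As $|\ell_n(1)-r_n\ell_n(r_n^{-1})|=1-\min(r_n,r_n^{-1})$, we get $r_n\to1$.
\end{proof}

We realize $L^2(N)$ as $L^2(G;L^2(M))$, see \cite[\S X.1]{Ta}, with
\[
(a\xi b)(g)=a\,\xi(g)\,\alpha_g(b),\quad(u_h\xi)(g)=\alpha_h(\xi(h^{-1}g)),\quad(\xi u_h)(g)=\Delta(h)^{-1/2}\xi(gh^{-1})
\]
for $a,b\in M$ and $h\in G$. Let $\mathcal{A}$ be the set of compactly supported $*$-strongly continuous functions $y\colon G\to M$. We identify $y$ with $\int y(g)u_g\,dg$, so that $\mathcal{A}$ is a dense $*$-subalgebra of $N$. For $f\in C_c(G)$ we write $\lambda(f)$ for the corresponding element. For $y\in\mathcal{A}$ and $\zeta\in L^2(M)$ define vectors $y\zeta$ and $\zeta y$ in $L^2(N)$ by
\[
(y\zeta)(g):=y(g)\alpha_g(\zeta),\qquad(\zeta y)(g):=\Delta(g)^{1/2}\zeta\,y(g).
\]
A change of variables shows that $y(y'\zeta)=(yy')\zeta$, $(\zeta y)y'=\zeta(yy')$ and $y(\zeta y')=(y\zeta)y'$. Note also that $v_nu_{g_n}\to0$ weakly whenever $v_n\in\mathcal{U}(M)$ and $g_n\to\infty$.

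For a null sequence $(v_n,g_n)$ we always write $\theta_n:=\Ad v_n\circ\alpha_{g_n}$ and $w_n:=v_nu_{g_n}$.

\begin{lemma}\label{L7}
Let $(v_n,g_n)$ be an equicontinuous null sequence. Assume that $h_n\to e$ implies $g_nh_ng_n^{-1}\to e$ and $g_n^{-1}h_ng_n\to e$. Then $(w_n)$ defines a unitary $w\in M'\cap N^\omega$.
\end{lemma}
\begin{proof}
The assumption implies that $\Delta(g_n)^{\pm1}$ is bounded. Let $h_n\to e$ and $h_n':=g_nh_ng_n^{-1}$. Then
\[
w_n^*u_{h_n}w_n=\theta_n^{-1}\big(\alpha_{h_n}(v_n)v_n^*\big)u_{g_n^{-1}h_ng_n}\longrightarrow1,\qquad w_nu_{h_n}w_n^*=v_n\alpha_{h_n'}(v_n^*)u_{h_n'}\longrightarrow1.
\]
So for $\xi\in L^2(N)$ and $\varepsilon>0$ there is $f\in C_c(G)$ with $\Vert(1-\lambda(f))w_n^{\pm1}\xi\Vert\leq\varepsilon$ for all $n$.

Let $(t_n)$ be a bounded sequence in $N$ tending to $0$ $*$-strongly along $\omega$. We must show that $t_nw_n^{\pm1}\xi\to0$ along $\omega$. We may take $\xi=\zeta y$, since such vectors are total. Direct computation gives $w_n(\zeta y)=\Delta(g_n)^{-1/2}\theta_n(\zeta)(w_ny)$, whence
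\[
t_n\lambda(f)w_n\xi=\Delta(g_n)^{-1/2}\big(t_n(\lambda(f)\theta_n(\zeta))\big)(w_ny).
\]
This tends to $0$ along $\omega$, because $\lambda(f)\theta_n(\zeta)$ converges in $L^2(N)$ and $w_ny$ is bounded in $N$. Hence $\lim_\omega\Vert t_nw_n\xi\Vert\leq\varepsilon\sup_n\Vert t_n\Vert$. The same argument applies to $w_n^*$, with $\theta_n^{-1}$ and $g_n^{-1}$. Thus $(w_n)$ defines a unitary of $N^\omega$. It commutes with $M$ because $w_naw_n^*=\theta_n(a)\to a$ for $a\in M$.
\end{proof}

\begin{lemma}\label{L8}
Let $M$ be a full factor, $\alpha$ outer, and $G$ compact-by-Lie. There is a compact neighborhood $U$ of $e$ with the following property. For every null sequence $(v_n,g_n)$ and every convergent sequence $h_n\to h$ in $U$, both $g_nh_ng_n^{-1}$ and $g_n^{-1}h_ng_n$ tend to $h$, and $w_nu_{h_n}w_n^*-\chi_nu_h\to0$ $*$-strongly for some $\chi_n\in\mathbb{T}$.
\end{lemma}
\begin{proof}
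Let $q\colon G\to G/K$ be a Lie quotient with $K$ compact. Let $U_0$ be a compact connected neighborhood of the identity of $G/K$, and put $U:=q^{-1}(U_0)$. The map $\delta\colon G\to\Out(M)$ is continuous and injective, so it is a homeomorphism on compact sets. Since $\delta(g_n)\to1$, we have $\delta([g_n,k_n])\to1$ for every sequence $k_n$ in $U$, where $[g,k]=gkg^{-1}k^{-1}$. Hence, for large $n$, the set $\{[g_n,k]:k\in U\}$ misses the compact set $q^{-1}(\partial U_0)$, which does not contain $e$. Its image under $q$ is connected and contains the identity, so it lies in $U_0$.

Thus $[g_n,h_n]\in U$ for large $n$, and therefore $[g_n,h_n]\to e$. So $h_n':=g_nh_ng_n^{-1}\to h$, and the same proof works for $g_n^{-1}$. Finally, $w_nu_{h_n}w_n^*=c_nu_{h_n'}$ with $c_n\in\mathcal{U}(M)$ and $\Ad c_n=\theta_n\alpha_{h_n}\theta_n^{-1}\alpha_{h_n'}^{-1}\to\Id$. By fullness, $c_n$ is asymptotically scalar.
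\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent
{\bf Proof of Theorem 1 (1) $\Leftrightarrow$ (2):}
If (2) holds, then $N'\cap N^\omega\subseteq N'\cap N=\mathbb{C}1$, so $N$ is full.

Conversely, let $G$ be amenable and $N$ full. Put $P:=M'\cap N$ and $\mathcal{X}:=\{x\in M'\cap N^\omega:E(x)=0\}$. We must show that $\mathcal{X}=0$. Suppose not. The space $\mathcal{X}$ is a $P$-bimodule invariant under every $\Ad u_g$. So the supremum of the supports of the elements $E(xx^*)\in P$, $x\in\mathcal{X}$, is central in $N$, and equals $1$. Consequently, for each nonzero projection $p\in P$ there is a nonzero $x\in p\mathcal{X}$. Multiplying $x$ on the left by a suitable bounded Borel function of $E(xx^*)$, we can arrange that $E(xx^*)$ is a nonzero subprojection of $p$. A maximality argument now gives a countable family $x_i\in\mathcal{X}$ with $\sum_iE(x_ix_i^*)=1$. This contradicts Lemma \ref{L4} with $H=\{e\}$ and $\beta=\Id$. \qed

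\medskip\noindent
{\bf Proof of Theorem 1 (1) $\Rightarrow$ (3):}
Let $N$ be full and let $(v_n,g_n)$ be an equicontinuous null sequence.

In case (a), Lemma \ref{L7} applies because the center is open, and (2) shows that $w\in N$. So a subsequence of $w_n$ converges $*$-strongly to $w$. Along it $g_n$ is bounded, since $w\neq0$. Passing to a further subsequence, $g_n\to g$, and then $v_n=w_nu_{g_n}^*\to wu_g^*\in\mathcal{U}(M)$.

In case (b), suppose first that $g_n$ is unbounded. We may assume that $g_n\to\infty$. Lemmas \ref{L7} and \ref{L8} give a unitary $w\in M'\cap N^\omega$ with $E(w)=0$ and $wu_hw^*\in\mathbb{T}u_h$ for $h\in U$. The last relation then holds on the open subgroup generated by $U$, which contains $G^0$. So $w$ normalizes $(M\cup\{u_h\}_{h\in G^0})''$. This contradicts Lemma \ref{L4} with $H=G^0$ and $\beta=\Ad w^*$. Hence $g_n$ is bounded, and $g_n\to e$ by outerness. Then $\Ad v_n\to\Id$, so $v_n$ is asymptotically scalar and has a convergent subsequence. \qed

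\medskip
We turn to (3) $\Rightarrow$ (1). Until the end of that proof, assume that $N$ is a factor that is not full. There are unitaries in $N$ whose inner automorphisms tend to $\Id$ and which converge weakly to a scalar of modulus less than $1$. Subtract this scalar, rescale, and apply Kaplansky's density theorem. We obtain contractions $x_n\in\mathcal{A}$ and a constant $\mu>0$ such that
\begin{equation}\label{E1}
x_n\to0\text{ weakly},\qquad x_n\xi-\xi x_n\to0,\qquad\Vert x_n\xi\Vert\to\mu\Vert\xi\Vert\qquad(\xi\in L^2(N)).
\end{equation}
In particular, $x_na-ax_n\to0$ $*$-strongly for all $a\in N$.

Let $U$ be a neighborhood of $e$. We say that $f,f'\in C_c(G)_+$ form a \emph{$U$-small pair} if $\Vert f\Vert_2=\Vert f'\Vert_1=1$ and $F:=f'*f$ satisfies $\supp F\subseteq U$, $F(e)>0$ and $\Vert F\Vert_2\geq1/2$. Such pairs exist: take $f(e)>0$, and take $f'$ concentrated close enough to $e$. Given such a pair, put
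\[
z_n:=\lambda(f')x_n\lambda(f)\in\mathcal{A}.
\]
For $\zeta\in L^2(M)$ we have $z_n\zeta=\lambda(f')x_n(\lambda(f)\zeta)$ and $\zeta z_n=(\zeta\lambda(f'))x_n\lambda(f)$. Hence, by \eqref{E1},
\begin{equation}\label{E2}
\Vert z_n\zeta\Vert\leq\Vert\zeta\Vert,\qquad z_n\zeta-x_n(\lambda(F)\zeta)\to0,\qquad\zeta z_n-x_n(\zeta\lambda(F))\to0.
\end{equation}
Since $\Vert F\Vert_2\leq1$, it follows that
\begin{equation}\label{E3}
\lim_n\Vert z_n\zeta\Vert\geq\frac{\mu}{2}\Vert\zeta\Vert,\qquad\limsup_n\Vert z_n\zeta-\zeta z_n\Vert\leq\sup_{g\in U}\Vert\alpha_g(\zeta)-\Delta(g)^{1/2}\zeta\Vert.
\end{equation}

Fix increasing compact sets $L_k$ whose interiors cover $G$, and finite rank projections $P_k\nearrow1$ on $L^2(M)$. Put $(\Pi_k\xi)(g):=1_{L_k}(g)P_k\xi(g)$. For $p\in C_c(G)$, the operator $\xi\mapsto\Pi_k(\xi\lambda(p))$ is Hilbert--Schmidt. Since $x_n\xi\to0$ weakly and $\Vert x_n\xi-(x_n\xi)\lambda(p)\Vert\leq\Vert\xi-\xi\lambda(p)\Vert$, we get $\Pi_k(x_n\xi)\to0$. Thus
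\begin{equation}\label{E4}
\lim_n\Vert\Pi_k(z_n\zeta)\Vert=0\qquad\text{for all }k\text{ and }\zeta.
\end{equation}

We will select Fourier coefficients by the following observation. If $0\neq\eta\in C_c(G;L^2(M))$ and a function $\mathcal{E}\geq0$ satisfies $\int\mathcal{E}\leq t\Vert\eta\Vert^2$, then there is $g$ with $\eta(g)\neq0$ and $\mathcal{E}(g)\leq t\Vert\eta(g)\Vert^2$.

\medskip\noindent
{\bf Proof of Theorem 1 (3) $\Rightarrow$ (1), case (a):}
Assume (3); we derive a contradiction. The group $G$ is unimodular. Fix a compact neighborhood $C$ of $e$ inside the center. Fix a faithful normal state $\varphi$ on $M$ with vector $\xi_0$, and a dense set $\mathfrak{D}=\{\zeta_1,\zeta_2,\dots\}\subset L^2(M)_+$ with $\zeta_1=\xi_0$.

\medskip\noindent
{\bf Claim 1:} If $v_k\in\mathcal{U}(M)$ and $\int_C\Vert\xi_0(\alpha_h(v_k)-v_k)\Vert^2dh\to0$, then $v_k\alpha_{h_k}(v_k^*)\to1$ strongly whenever $h_k\to e$.

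\medskip\noindent
(Proof of Claim 1) Put $c_k(h):=v_k\alpha_h(v_k^*)$. The integrand equals $\Vert(c_k(h)-1)\xi_0\Vert^2$, and the measure of $C\cap h_k^{-1}C$ tends to that of $C$. So there are $s_k\in C\cap h_k^{-1}C$ with $c_k(s_k)\to1$ and $c_k(h_ks_k)\to1$ strongly. Then $c_k(h_k)=c_k(h_ks_k)\alpha_{h_k}(c_k(s_k))^*\to1$.

\medskip
For $h\in C$, the function $g\mapsto\alpha_h(z_n(g))$ is the element $z_n^h:=\lambda(f')u_hx_nu_h^*\lambda(f)$ of $\mathcal{A}$. Hence $(z_n^h-z_n)\xi_0\to0$ and $\xi_0(z_n^h-z_n)\to0$ as $n\to\infty$, boundedly in $h$. For each $k$, choose a sufficiently small neighborhood $U_k$ of $e$, a $U_k$-small pair, and then a sufficiently large $n$. Call the resulting element $Z_k\in\mathcal{A}$. By \eqref{E2}--\eqref{E4} and dominated convergence, we can arrange that
\[
\Vert Z_k\zeta\Vert\leq\Vert\zeta\Vert\quad(\zeta\in L^2(M)),\qquad\Vert Z_k\xi_0\Vert\geq\mu/3,\qquad\int_G\mathcal{E}_k\longrightarrow0,
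\]
where
\begin{align*}
\mathcal{E}_k(g):={}&\sum_{j\leq k}\Vert Z_k(g)\alpha_g(\zeta_j)-\zeta_jZ_k(g)\Vert^2+\int_C\rho_g\big(Z_k(g),\alpha_h(Z_k(g))\big)\,dh\\
&+k^2\Vert(\Pi_k(Z_k\xi_0))(g)\Vert^2,
\end{align*}
and $\rho_g$ is the function $\rho$ of Lemma \ref{L5} for $\zeta=\alpha_g(\xi_0)$ and $\zeta'=\xi_0$. Put $y_k(g):=\alpha_g^{-1}(|Z_k(g)|)$, so that $\int y_k(g)^2dg\leq1$. Put also $V(X):=\Vert(X-\varphi(X))\xi_0\Vert^2$ for $X\in M$.

\medskip\noindent
{\bf Claim 2:} $\int_GV(y_k(g))\,dg\to0$.

\medskip\noindent
(Proof of Claim 2) We use a fourth moment estimate followed by truncation, as in proofs of noncommutative Khintchine inequalities \cite{HM}. Suppose that $\int V(y_k)\geq6\varepsilon>0$ along a subsequence, to which we restrict $k$. Put
\[
R_k(X):=\sum_{j\leq k}\Vert X\zeta_j-\zeta_jX\Vert^2+\int_C\Vert X\xi_0-\xi_0\alpha_h(X)\Vert^2dh.
\]
Lemma \ref{L5}(ii) and the centrality of $C$ give $R_k(y_k(g))\leq2\mathcal{E}_k(g)$. So $\varepsilon_k:=1/k+\int R_k(y_k)\to0$.

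Fix $k$ and a real orthonormal basis $(e_i)$ of $L^2(G)$. Let $t_i:=\int e_i(g)y_k(g)\,dg$, a self-adjoint element of $M$. Parseval's identity gives $\sum_it_i^2\leq1$, $\sum_iV(t_i)\geq6\varepsilon$ and $\sum_iR_k(t_i)\leq\varepsilon_k$. Let $X:=\sum_{i\leq m}\pm t_i$ with independent uniform signs and $m$ large. Then $\mathbb{E}V(X)\geq5\varepsilon$ and $\mathbb{E}R_k(X)\leq\varepsilon_k$. Moreover,
\[
\mathbb{E}X^4\leq\sum_{i,j\leq m}\big(t_i^2t_j^2+t_it_j^2t_i+t_it_jt_it_j\big)\leq3.
\]
Here the third sum is estimated by the Cauchy--Schwarz inequality and $\sum_{i,j}(t_it_j)^*(t_it_j)\leq1$. So some choice of signs gives a self-adjoint $X_k$ with
\[
V(X_k)\geq\varepsilon+\varepsilon\varphi(X_k^4)+\varepsilon\varepsilon_k^{-1}R_k(X_k).
\]
Since $V(X_k)\leq\varphi(X_k^4)^{1/2}$, we obtain $\varphi(X_k^4)\leq\varepsilon^{-2}$, $V(X_k)\geq\varepsilon$ and $R_k(X_k)\to0$.

Let $r:=2\varepsilon^{-3/2}$ and $T(t):=\max(-r,\min(t,r))$. Then $\Vert(X_k-T(X_k))\xi_0\Vert^2\leq\varphi(X_k^4)/r^2\leq\varepsilon/4$, so $V(T(X_k))\geq\varepsilon/4$. The unitaries $v_k:=\exp(iT(X_k)/r)$ satisfy $\inf_kV(v_k)>0$, because $t\mapsto e^{it}$ is bi-Lipschitz on $[-1,1]$. They also satisfy $R_k(v_k)\to0$, by Lemma \ref{L5}(i). By Claim 1, $(v_k,e)$ is an equicontinuous null sequence. By (3), a subsequence of $v_k$ converges. Its limit is central in the factor $M$, which contradicts $\inf_kV(v_k)>0$. This proves Claim 2.

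\medskip
We can now select $g_k$ such that $\nu_k:=\Vert Z_k(g_k)\alpha_{g_k}(\xi_0)\Vert>0$ and
\[
\mathcal{E}_k(g_k)+V(y_k(g_k))=o(\nu_k^2).
\]
Lemma \ref{L6}(i) applies to $a_k:=Z_k(g_k)/\nu_k$, the automorphisms $\alpha_{g_k}$, and $r_k=1$. Let $b_k$ and $v_k$ be as in that lemma, so that $(v_k,g_k)$ is a null sequence. Lemma \ref{L5}(ii) gives
\[
\int_C\Vert b_k\alpha_{g_k}(\xi_0)-\xi_0\alpha_h(b_k)\Vert^2dh\longrightarrow0.
\]
We also have $b_k\alpha_{g_k}(\xi_0)-\xi_0v_k\to0$, and $\xi_0\alpha_h(b_k-v_k)\to0$ boundedly for each $h$. So Claim 1 shows that $(v_k,g_k)$ is equicontinuous.

By (3) it has a convergent subsequence. Along this subsequence, $a_k\alpha_{g_k}(\xi_0)=\xi_0v_k+o(1)$ converges in norm to a unit vector. But $g_k\in L_k$ eventually, so the last term of $\mathcal{E}_k$ gives $P_k(a_k\alpha_{g_k}(\xi_0))\to0$. This is a contradiction. \qed

\medskip
For case (b), let $M$ be full and $\alpha$ outer, with no restriction on $G$ for now. Let $\varphi$ and $\xi_0$ be as in (F3). Lemma \ref{L6} and an argument by contradiction give the following statement.
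\begin{itemize}
\item[$(*)$] For each neighborhood $\mathcal{V}$ of $\Id$ in $\Aut(M)$ there are a finite set $\mathfrak{F}\subset L^2(M)_+$ and $\delta>0$ with this property. Suppose that $a\in M$, $g\in G$, $Y:=a\alpha_g(\xi_0)\neq0$ and
\[
\sum_{\zeta\in\mathfrak{F}}\Vert a\alpha_g(\zeta)-\Delta(g)^{1/2}\zeta a\Vert^2\leq\delta\Vert Y\Vert^2.
\]
Then some $v\in\mathcal{U}(M)$ satisfies $\Ad v\circ\alpha_g\in\mathcal{V}$ and $\big\Vert\Vert Y\Vert^{-1}Y-\xi_0v\big\Vert\leq1/4$.
\end{itemize}
For $\mathcal{V}$ open, let $\Omega(\mathcal{V})$ be the open set of those $g$ for which $\Ad v\circ\alpha_g\in\mathcal{V}$ for some $v\in\mathcal{U}(M)$. The next lemma is a variant of Step A in the proof of \cite[Theorem A]{MV}, and the use of (F4) is borrowed from there.

\begin{lemma}\label{L9}
If $\xi\in L^2(N)$ is supported in a compact set $L$, then $1_{G\setminus\Omega(\mathcal{V})L}\,x_n\xi\to0$.
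\end{lemma}
\begin{proof}
Let $q$ be multiplication by the indicator of $G\setminus\Omega(\mathcal{V})$, and take $\mathfrak{F},\delta$ from $(*)$. Integrating over $G\setminus\Omega(\mathcal{V})$ gives
\[
\delta\Vert q(z\xi_0)\Vert^2\leq\sum_{\zeta\in\mathfrak{F}}\Vert q(z\zeta-\zeta z)\Vert^2\qquad(z\in\mathcal{A}).
\]
Choose $U$ so that $\sum_{\zeta\in\mathfrak{F}}\Vert\alpha_g(\zeta)-\Delta(g)^{1/2}\zeta\Vert^2\leq\delta/2$ on $U$, and choose a $U$-small pair. Any weak limit point of $x_n^*qx_n$ commutes with both actions of $M$. By (F4) it is a function $b\in L^\infty(G)_+$. Putting $z=z_n$ above and using \eqref{E2}, we get $\delta\int bF^2\leq\frac{\delta}{2}\int bF^2$. So $b=0$ almost everywhere on the neighborhood $U_1:=\{F>0\}$ of $e$. Hence $qx_n\xi'\to0$ for every $\xi'$ supported in $U_1$.

Finally, $\xi$ is a finite sum $\sum_i\xi_iu_{k_i}$ with $k_i\in L$ and $\xi_i$ supported in $U_1$. Since $x_n\xi=\sum_i(x_n\xi_i)u_{k_i}$, the assertion follows.
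\end{proof}

The following proposition holds for all $G$. It therefore also sharpens the sufficient condition for fullness in \cite{MV}.

\begin{proposition}\label{P10}
Let $M$ be a full factor and $\alpha$ outer. If $N$ is not full, then there is a null sequence $(v_n,g_n)$ without convergent subsequences such that $v_n\alpha_{h_n}(v_n^*)\to1$ strongly whenever $h_n\to e$ and $g_n^{-1}h_ng_n\to e$.
\end{proposition}
\begin{proof}
By fullness there is a symmetric open neighborhood $\mathcal{V}$ of $\Id$ such that $\Ad v\in\mathcal{V}^3$ implies $|\varphi(v)|\geq3/4$. Take $\mathfrak{F},\delta$ from $(*)$. Choose a compact neighborhood $U$ of $e$ with $\alpha(U)\subseteq\mathcal{V}$ and
\[
\sum_{\zeta\in\mathfrak{F}}\sup_{g\in U}\Vert\alpha_g(\zeta)-\Delta(g)^{1/2}\zeta\Vert^2\leq\delta\mu^2/30.
\]
Fix a $U$-small pair, and put $\eta_n:=z_n\xi_0$ and $\xi:=\lambda(F)\xi_0$.

For $p\in C_c(G)_+$ with $\int p=1$, put $S\eta:=\lambda(p)\eta\lambda(p)$. By \eqref{E1} and \eqref{E2}, $\limsup_n\Vert S\eta_n-\eta_n\Vert\leq\Vert S\xi-\xi\Vert$. Fix $p$ with $64\Vert S\xi-\xi\Vert^2\leq\mu^2/30$. Let $W$ be a compact neighborhood of $\supp p$, and put
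\[
m_n(g):=\int_W\int_W\Vert\eta_n(h^{-1}gs^{-1})\Vert\,dh\,ds.
\]
The $m_n$ are bounded in $L^2(G)$, so we can fix $R$ with $R^{-2}\Vert m_n\Vert_2^2\leq\mu^2/30$ for all $n$. We have
\[
(S\eta_n)(g)=\iint p(h)p(s)\Delta(s)^{-1/2}\alpha_h\big(\eta_n(h^{-1}gs^{-1})\big)\,dh\,ds.
\]
For $t\in G$ and $t':=g^{-1}tg$, the vector $\alpha_t((S\eta_n)(g))$ is given by the same integral with $p(h)p(s)$ replaced by $\Delta(t')^{1/2}p(t^{-1}h)p(st')$. Therefore, for $t$ and $t'$ near $e$,
\begin{equation}\label{E5}
\Vert\alpha_t((S\eta_n)(g))-(S\eta_n)(g)\Vert\leq\varepsilon(t,t')\,m_n(g),
\end{equation}
where the function $\varepsilon$ depends only on $p$ and $W$, and tends to $0$ as $t,t'\to e$.

Let $\mathcal{V}_n\subseteq\mathcal{V}$ be a decreasing basis of open neighborhoods of $\Id$, and put
\begin{align*}
\mathcal{E}_n(g):={}&\delta^{-1}\sum_{\zeta\in\mathfrak{F}}\Vert(z_n\zeta-\zeta z_n)(g)\Vert^2+64\Vert(S\eta_n-\eta_n)(g)\Vert^2+R^{-2}m_n(g)^2\\
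&+2\cdot1_{G\setminus\Omega(\mathcal{V}_n)U}(g)\Vert\eta_n(g)\Vert^2+n^2\Vert(\Pi_n\eta_n)(g)\Vert^2.
\end{align*}
By Lemma \ref{L9} and \eqref{E4}, after replacing $(x_n)$ by a subsequence, the integrals of the last two terms tend to $0$. With \eqref{E3}, this gives $\int\mathcal{E}_n\leq\Vert\eta_n\Vert^2$ for large $n$. Select $\gamma_n\in G$ with $\nu_n:=\Vert\eta_n(\gamma_n)\Vert>0$ and $\mathcal{E}_n(\gamma_n)\leq\nu_n^2$. Put
\[
Y_n:=\eta_n(\gamma_n)/\nu_n,\qquad Y_n':=(S\eta_n)(\gamma_n)/\nu_n.
\]

The fourth term of $\mathcal{E}_n$ forces $\gamma_n=g_nk_n$, where $k_n\in U$ and $\theta_n:=\Ad v_n\circ\alpha_{g_n}\in\mathcal{V}_n$ for some unitary $v_n$. So $(v_n,g_n)$ is a null sequence. The first term and $(*)$ give unitaries $v_n'$ with $\Ad v_n'\circ\alpha_{\gamma_n}\in\mathcal{V}$ and $\Vert Y_n-\xi_0v_n'\Vert\leq1/4$. Then
\[
\Ad(v_n'v_n^*)=(\Ad v_n'\circ\alpha_{\gamma_n})\circ\alpha_{k_n}^{-1}\circ\theta_n^{-1}\in\mathcal{V}^3,
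\]
so $|\langle\xi_0v_n',\xi_0v_n\rangle|\geq3/4$. The second term gives $\Vert Y_n'-Y_n\Vert\leq1/8$. Hence
\begin{equation}\label{E6}
|\langle Y_n,\xi_0v_n\rangle|\geq1/2,\qquad|\langle Y_n',\xi_0v_n\rangle|\geq3/8.
\end{equation}
Suppose that a subsequence of $(v_n,g_n)$ converges. Along it $\gamma_n$ is bounded, so $Y_n\to0$ weakly by the last term of $\mathcal{E}_n$. As $\xi_0v_n$ converges in norm along it, this contradicts \eqref{E6}.

Finally, let $h_n\to e$ with $h_n':=g_n^{-1}h_ng_n\to e$. Since $k_n$ is bounded, $\gamma_n^{-1}h_n\gamma_n\to e$. The third term of $\mathcal{E}_n$ and \eqref{E5} give $\alpha_{h_n}(Y_n')-Y_n'\to0$. Put $c_n:=v_n\alpha_{h_n}(v_n^*)$. Then $\Ad c_n=\theta_n\alpha_{h_n'}\theta_n^{-1}\alpha_{h_n}^{-1}\to\Id$, so $c_n-\chi_n\to0$ $*$-strongly for some $\chi_n\in\mathbb{T}$. Hence
\[
\langle Y_n',\xi_0v_n\rangle=\langle\alpha_{h_n}(Y_n'),\alpha_{h_n}(\xi_0)c_n^*v_n\rangle=\chi_n\langle Y_n',\xi_0v_n\rangle+o(1).
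\]
By \eqref{E6}, $\chi_n\to1$. Thus $c_n\to1$.
\end{proof}

\noindent
{\bf Proof of Theorem 1 (3) $\Rightarrow$ (1), case (b):}
By Lemma \ref{L8}, $h_n\to e$ implies $g_n^{-1}h_ng_n\to e$ for every null sequence. So the sequence given by Proposition \ref{P10} is equicontinuous, and (3) fails. \qed

\medskip\noindent
{\bf Proof of Corollary \ref{C2}:}
The `if' parts, and the outerness of the action in (i), are in \cite[Theorem A, Corollary B]{MV}. If a continuous injective homomorphism from $G$ to a Polish group has non-closed image, then some sequence $g_n\to\infty$ has images tending to the identity. In (i), $(1,g_n)$ is then an equicontinuous null sequence, so (3) fails.

In (ii) we get a null sequence $(v_n,g_n)$ with $g_n\to\infty$, and it suffices to show that it is equicontinuous. Choose a basis $[X_i,Y_i]$, $1\leq i\leq d$, of the Lie algebra. For small $t>0$, the elements $b_i:=\exp(tY_i)$ lie in the set $U$ of Lemma \ref{L8}, and the vectors $X_i-\Ad(b_i)X_i$ form a basis. So $(s_i)\mapsto\prod_i[\exp(s_iX_i),b_i]$ is a local diffeomorphism at $0$. Let $h_n\to e$. Then $h_n':=g_n^{-1}h_ng_n\to e$, so $h_n'=\prod_i[a_{n,i},b_i]$ for large $n$, with $a_{n,i}\to e$. Apply Lemma \ref{L8} to each $a_{n,i}$ and $b_i$. The scalars cancel in commutators, and so $v_n\alpha_{h_n}(v_n^*)u_{h_n}=w_nu_{h_n'}w_n^*\to1$. \qed

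\begin{remark}\label{R11}
Amenability cannot be omitted from (1) $\Rightarrow$ (2). Let a non-abelian free group act outerly on a full II$_1$ factor with non-discrete image in $\Out(M)$. The crossed product is full by \cite{Ch}, while (2) fails by Lemma \ref{L7}. Also, apart from Proposition \ref{P10}, we make no claim about (3) outside cases (a) and (b). For example, for a connected non-abelian compact group acting on a non-full factor, we have proved only the criterion (2).
\end{remark}

\section{Appendix: Full crossed products with non-closed image}

Both examples use the following standard construction. Let $Q_0$ be a tracial von Neumann algebra, and let $Q:=Q_0\star L(F_2)$, where $F_2$ is the free group on $s_1,s_2$. The conjugation representation of $F_2$ on $L^2(Q)\ominus\mathbb{C}1$ is the direct sum of $\ell^2(F_2\setminus\{e\})$ and copies of the regular representation. So there is $\kappa>0$ with
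\begin{equation}\label{E7}
\Vert x-\tau(x)\Vert_2^2\leq\kappa\sum_{i=1,2}\Vert s_ixs_i^*-x\Vert_2^2\qquad(x\in L^2(Q)).
\end{equation}
Hence $Q$ is a full II$_1$ factor. We extend trace-preserving automorphisms of $Q_0$ to $Q$ by the identity on $L(F_2)$. By \eqref{E7}, a sequence of such automorphisms tends to the identity in $\Out(Q)$ only if it does so in $\Aut(Q_0)$.

\medskip\noindent
{\bf Proof of Theorem \ref{T3} (i):}
The twist below comes from an integral quadratic form on a torus. Marrakchi \cite{Ma4} used such forms to obstruct the existence of almost periodic states.

Let $\gamma$ be the Gaussian action of $\mathbb{R}^2$ on $Q_0$ associated with the regular representation, extended to $Q$. Then $\gamma_{x_n}\to\Id$ in $\Out(Q)$ only if $x_n\to0$. By \cite{Jo}, $M:=Q\rtimes_\gamma\mathbb{Z}^2$ is a full II$_1$ factor. Write $V_m$ for its canonical unitaries. For $j\in\{0,1\}$, define an action $\beta^j$ of $\mathbb{R}^2$ on $M$ by
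\[
\beta^j_x\!\upharpoonright_Q=\gamma_x,\qquad\beta^j_x(V_m)=e^{2\pi ij\langle x,m\rangle}V_m.
\]
For $m\in\mathbb{Z}^2$ we have $\beta^j_m=\Ad V_m$. Conversely, suppose that $\beta^j_x=\Ad u$. Then $u$ commutes with $L(F_2)$, so its Fourier coefficients are scalars. Comparing coefficients in $ua=\gamma_x(a)u$, $a\in Q$, gives $x\in\mathbb{Z}^2$. Thus $\beta^j$ embeds the torus $\mathbb{R}^2/\mathbb{Z}^2$ homeomorphically in $\Out(M)$.

Put $\nu:=(1,\sqrt2)$ and $\alpha^j_t:=\beta^j_{t\nu}$. Both flows are outer and have non-closed image. Both induce on $\mathbb{R}$ the topology of its dense winding in the torus. Their crossed products are factors by (F4).

Let $(v_n,t_n)$ be a null sequence for $\alpha^j$. Then $t_n\nu-m_n\to0$ for some $m_n\in\mathbb{Z}^2$, so $\Ad(v_nV_{m_n})\to\Id$. Hence $v_n=\chi_nd_nV_{m_n}^*$ with $\chi_n\in\mathbb{T}$ and $d_n\to1$, and
\[
v_n\alpha^j_h(v_n^*)=e^{2\pi ijh\langle\nu,m_n\rangle}d_n\alpha^j_h(d_n^*),\qquad\langle\nu,m_n\rangle=3t_n+o(1).
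\]
For $j=0$, every null sequence is equicontinuous, including those with $t_n\to\infty$, so (3) fails. For $j=1$, equicontinuity forces $t_n$ to be bounded. Then $t_n\to0$ and $m_n=0$ eventually, so (3) holds. Theorem \ref{T1} completes the proof. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T3} (ii):}
Put $A:=\bigoplus_{p\in S}\mathbb{F}_p$ (discrete), $K:=\prod_{p\in S}\mathbb{F}_p^\times$ (compact) and $G:=A\rtimes K$. That groups of this kind can have atomic Plancherel measure is known; see \cite{MP}. The group $G$ embeds continuously in the compact group $\overline{G}:=\prod_{p\in S}(\mathbb{F}_p\rtimes\mathbb{F}_p^\times)$. Let it act by translation on $Q_0:=L^\infty(\overline{G})$, and hence on $M:=Q$. This action is outer, so $N$ is a factor. If $g_p$ generates $\mathbb{F}_p$, then $(1,g_p)_{p\in S}$ is an equicontinuous null sequence with $g_p\to\infty$. So (3) fails. We have $L(G)\cong L^\infty(\widehat{A})\rtimes K$, where $\widehat{A}\cong\prod_{p\in S}\mathbb{F}_p$ carries its Haar measure.

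Suppose that $\sum_{p\in S}1/p<\infty$. By the Borel--Cantelli lemma, almost every point of $\widehat{A}$ has only finitely many zero coordinates. So countably many $K$-orbits carry the measure, and
\[
L(G)\cong\bigoplus_{I\subset S\text{ finite}}B(L^2(K/K_I))\botimes L(K_I),\qquad K_I:=\prod_{p\in I}\mathbb{F}_p^\times.
\]
In particular $L(G)$ is atomic. Assume that $N$ is not full, and take $x_n$ as in \eqref{E1}. Let $E_0\colon N\to L(G)$ be the conditional expectation induced by the trace of $M$. For $f\in C_c(G)$, apply \eqref{E7} pointwise to the vector $x_n(f\otimes1)\in L^2(G;L^2(M))$. Since $\alpha$ fixes $s_1$ and $s_2$, we get $(x_n-E_0(x_n))(f\otimes1)\to0$. These vectors $f\otimes1$ generate $L^2(N)$ as a right $M$-module, so $x_n-E_0(x_n)\to0$ strongly. The sequence $E_0(x_n)$ tends weakly to $0$ and asymptotically commutes with every minimal projection of $L(G)$. Hence it tends strongly to $0$. This contradicts $\mu>0$, so $N$ is full.

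Suppose that $\sum_{p\in S}1/p=\infty$. Choose disjoint finite sets $I_n\subset S$ with $\prod_{p\in I_n}(1-1/p)\to1/2$. Let $e_n\in L^\infty(\widehat{A})$ be the indicator of the set of points whose coordinates in $I_n$ are all nonzero. Then $e_n$ is central in $L(G)$ and, by independence, tends weakly to $1/2$. It lies in the span of the $u_g$ with $g\in\bigoplus_{p\in I_n}\mathbb{F}_p$. Let $M_0$ be the dense $*$-subalgebra of $M$ generated by $L(F_2)$ and the functions on $\overline{G}$ that depend on finitely many coordinates. Each $a\in M_0$ commutes with $e_n$ for large $n$, and hence so does each vector $a(f\otimes1)$. These vectors are total in $L^2(N)$. So $\Ad(2e_n-1)\to\Id$, while $2e_n-1\to0$ weakly. Thus $N$ is not full. \qed

\end{document}
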